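\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fin}{S\langle\langle\Sigma^*\rangle\rangle}
\newcommand{\infs}{S\langle\langle\Sigma^\omega\rangle\rangle}
\newcommand{\alg}{S^{\mathrm{alg}}\langle\langle\Sigma^*\rangle\rangle}
\newcommand{\oalg}{S^{\mathrm{alg}}\langle\langle\Sigma^\omega\rangle\rangle}
\DeclareMathOperator{\supp}{supp}

\title{Greibach Normal Form and Weighted Simple\\ $\omega$-Pushdown Automata by Left Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\omega$-algebraic series are the weighted counterpart of the context-free languages of infinite words. For commutative continuous star-omega semirings, Droste, Dziadek and Kuich proved that every such series is defined by an $\omega$-algebraic system in Greibach normal form, and that it is the behavior of a simple $\omega$-reset pushdown automaton. Such an automaton reads a letter in every step and pushes or pops at most one symbol.

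We give a short proof of both theorems in their full generality. A computation with left quotients yields one system of equations. This system is the required normal form, and its leftmost derivations are the runs of the required automaton. No normal form for grammars or automata is assumed, even on finite words.
\end{abstract}

\section{Introduction}

A context-free grammar can be read as a system of polynomial equations. Allowing coefficients from a semiring leads to the algebraic series of Chomsky and Sch\"utzenberger~\cite{CS}; see the books \cite{KS,MAT}. Context-free languages of infinite words were studied by Cohen and Gold~\cite{CG}. The theory of their weighted version, the $\omega$-algebraic series, is presented by \'Esik and Kuich~\cite{MAT}.

This paper concerns two theorems of Droste, Dziadek and Kuich~\cite{DDK}, which complete the results of~\cite{DDKconf}. The first carries Greibach's normal form~\cite{Gre} over to $\omega$-algebraic systems. The second, their main theorem, says that every pair of an algebraic and an $\omega$-algebraic series is the behavior of a simple $\omega$-reset pushdown automaton.

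Their proof, the only one we know of, builds on the corresponding two theorems for finite words \cite{MAT,DDKfin}. It obtains a normal form for mixed systems by three constructions and converts mixed systems into unmixed ones. It then evaluates the automaton by block computations with infinite matrices, using a new identity for the operations ${}^{\omega,k}$.

We need none of these steps. The observation behind our proof is that, for a suitable finite family of auxiliary series, the left quotients of the given algebraic series are \emph{linear} in the family, while the left quotients of the family itself are \emph{quadratic} in it (Lemma~\ref{lem:quot}). Linearity leaves room for one more variable on the right-hand side. The obvious equation $z=tz$ for $t^\omega$ is therefore already in Greibach normal form. To verify the associated automaton, we cut its runs at the visits to such variables $z$.

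Several ingredients come from earlier work. Lemma~\ref{lem:quot} is a version of the Greibach normal form for finite words. Taking the entries of the star of a matrix as new variables is due to Rosenkrantz~\cite{Ros}. The same idea underlies the left-corner transformation~\cite{RL}, for which a weighted version is given in~\cite{Ope}. Describing algebraic series by left quotients goes back to Wechler~\cite{Wec}; see also~\cite{WBR}. We combine the two ideas so that $\epsilon$-rules, chain rules, long rules and left recursion are removed in one step. The decomposition in Lemma~\ref{lem:shape} follows \cite{CG,MAT,DDK}. The use of variables as both states and stack symbols is taken from~\cite{DDKfin}; for the unweighted case see \cite{BG,DDKlogic}. Keeping separate states for the outermost level of a derivation is taken from~\cite{DDK}. We prove everything we use, apart from the textbook facts recalled in Section~\ref{sec:prelim}.

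Section~\ref{sec:systems} defines $\omega$-algebraic series and systems. Section~\ref{sec:quot} contains the computation with left quotients. The normal form is derived in Section~\ref{sec:gnf}, and the automaton in Section~\ref{sec:pda}.

\section{Preliminaries}\label{sec:prelim}

The material of this section can be found in~\cite{MAT}. Throughout, $\Sigma$ is a finite alphabet and \emph{$S$ is a commutative continuous star-omega semiring}, as in~\cite{DDK}. Thus $S$ is a commutative semiring with a partial order in which $0$ is least, directed sets have suprema, and addition and multiplication preserve these suprema. The sum of an arbitrary family is the supremum of its finite subsums. Moreover, $S$ has an infinite product satisfying
\begin{align}
\prod_{j\ge1}r_j&=\prod_{j\ge1}\bigl(r_{n_{j-1}+1}\cdots r_{n_j}\bigr)\qquad(0=n_0<n_1<\cdots),\label{eq:group}\\
\prod_{j\ge1}r_j&=r_1\prod_{j\ge2}r_j,\label{eq:head}\\
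\prod_{j\ge1}\sum_{i\in I_j}r_{j,i}&=\sum_{(i_1,i_2,\dots)\in I_1\times I_2\times\cdots}\ \prod_{j\ge1}r_{j,i_j}.\label{eq:dist}
\end{align}

The sets of maps $\Sigma^*\to S$ and $\Sigma^\omega\to S$ are denoted by $\fin$ and $\infs$, and $(r,w)$ is the coefficient of $w$ in $r$. With the Cauchy product and the coefficientwise order, $\fin$ is a continuous semiring. It acts on $\infs$ by the Cauchy product, and this action distributes over arbitrary sums. The infinite product of $r_1,r_2,\ldots\in\fin$ is given by
\[
\Bigl(\prod_{j\ge1}r_j,\,w\Bigr)=\sum_{w=w_1w_2\cdots}\ \prod_{j\ge1}(r_j,w_j)\qquad(w\in\Sigma^\omega).
\]
It again satisfies \eqref{eq:group}--\eqref{eq:dist} \cite[Theorem~5.5.5]{MAT}. We put $r^*=\sum_{n\ge0}r^n$ and $r^\omega=\prod_{j\ge1}r$. For $c\in S$ we have $(c\epsilon)^\omega=0$, since no infinite word is a product of empty words. For a finite square matrix $M$, the entries of $M^*=\sum_{n\ge 0}M^n$ arise from those of $M$ by finitely many sums, products and stars.

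A series $r$ is \emph{proper} if $(r,\epsilon)=0$. The \emph{proper part} $\bar r$ is obtained from $r$ by setting the coefficient of $\epsilon$ to $0$, so that $r=(r,\epsilon)\epsilon+\bar r$. A \emph{polynomial} is a series whose support $\supp(r)=\{w\mid (r,w)\ne0\}$ is finite. Linear combinations are always finite, with coefficients in $S$.

Let $Y$ be a finite set of variables. A family $\tau=(\tau_y)_{y\in Y}$ in $\fin$ extends to a monoid morphism on $(\Sigma\cup Y)^*$ with $\tau(y)=\tau_y$ and $\tau(a)=a$ for $a\in\Sigma$. For a polynomial $p$ over $\Sigma\cup Y$, we write $p(\tau)=\sum_\gamma(p,\gamma)\tau(\gamma)$. An \emph{algebraic system} consists of equations $y=p_y$ $(y\in Y)$ with such polynomials. Its least solution is the supremum of the increasing sequence of families
\[
\sigma^{(0)}=0,\qquad \sigma^{(n+1)}=p(\sigma^{(n)}),\qquad\text{where }p(\tau)=(p_y(\tau))_{y\in Y}.
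\]
The components of least solutions are the \emph{algebraic series}, and they form the set $\alg$. By taking a disjoint union of systems, any finitely many of them are components of one least solution. The set $\alg$ contains the polynomials and is closed under sum, product and star: adjoin an equation $y=y_1+y_2$, $y=y_1y_2$ or $y=\epsilon+y_1y$. Hence the star of a matrix with algebraic entries has algebraic entries.

\section{$\omega$-Algebraic Systems}\label{sec:systems}

We use the definitions of \cite{MAT,DDK}. Let $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be an $n\times n$ matrix over $\fin$. The column vectors $M^\omega$ and $M^{\omega,k}$ are given by
\begin{equation}\label{eq:omega}
M^\omega=\begin{pmatrix}(A+BD^*C)^\omega+(A+BD^*C)^*BD^\omega\\ (D+CA^*B)^\omega+(D+CA^*B)^*CA^\omega\end{pmatrix},
\qquad
M^{\omega,k}=\begin{pmatrix}(A+BD^*C)^\omega\\ D^*C(A+BD^*C)^\omega\end{pmatrix}.
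\end{equation}
The first formula is a recursion for $n>1$, with $A$ of size $1\times1$. In the second, $A$ has size $k\times k$, and $M^{\omega,0}=0$. The components of the vectors $M^{\omega,k}$, for matrices $M$ with algebraic entries, are the \emph{$\omega$-algebraic series}. They form the set $\oalg$.

An \emph{$\omega$-algebraic system} is written like an algebraic system, $y=p_y$ $(y\in Y)$, with $Y$ linearly ordered. Define a $Y\times Y$ matrix of polynomials by
\[
\varrho_{y,y'}=\sum_{\alpha,\beta\in(\Sigma\cup Y)^*}(p_y,\alpha y'\beta)\,\alpha .
\]
This is the matrix of the linear part of the induced mixed system in~\cite{DDK}. Let $\sigma$ be the least solution of the equations over $\fin$. The \emph{$k$th canonical solution} has the components $\bigl(\sigma_y,(\varrho(\sigma)^{\omega,k})_y\bigr)$, $y\in Y$. The system is in \emph{Greibach normal form} if
\[
\supp(p_y)\subseteq\{\epsilon\}\cup\Sigma\cup\Sigma Y\cup\Sigma YY\qquad\text{for all }y\in Y.
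\]

We first express an $\omega$-algebraic series through proper series of finite words; compare \cite[Sections 3 and~4]{DDK}.

\begin{lemma}\label{lem:shape}
Every $\upsilon\in\oalg$ can be written as $\upsilon=\sum_{j=1}^l s_jt_j^\omega$ with $l\ge1$, where all $s_j$ and $t_j$ are proper parts of algebraic series.
\end{lemma}

\begin{proof}
The finite sums of terms $gh^\omega$ with $g,h$ algebraic are closed under addition and under left multiplication by algebraic series. By \eqref{eq:omega} and induction on the dimension, they include the components of $M^\omega$, and hence of $M^{\omega,k}$, for every $M$ with algebraic entries. So it suffices to treat one term $gh^\omega$.

Let $c=(h,\epsilon)$, and expand $h^\omega=\prod_{j\ge1}(c\epsilon+\bar h)$ by \eqref{eq:dist}. A product in which $\bar h$ is chosen only finitely often vanishes, because $(c\epsilon)^\omega=0$. Every other sequence of choices splits uniquely into blocks $(c\epsilon)^k\bar h$. By \eqref{eq:group} and \eqref{eq:dist},
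\[
h^\omega=\sum_{k_1,k_2,\ldots\ge0}\ \prod_{j\ge1}c^{k_j}\bar h=t^\omega,\qquad\text{where }t=c^*\bar h.
\]
Since $t^\omega=tt^\omega$, we get $gh^\omega=\bigl(\bar g+(g,\epsilon)t\bigr)t^\omega$. The series $\bar g+(g,\epsilon)t$ and $t$ are the proper parts of the algebraic series $g+(g,\epsilon)c^*h$ and $c^*h$.
\end{proof}

\section{Left Quotients of Algebraic Series}\label{sec:quot}

For $a\in\Sigma$, the \emph{left quotient} $a^{-1}r$ of $r\in\fin$ is defined by $(a^{-1}r,w)=(r,aw)$. This operation is linear and preserves sums and suprema. We have
\begin{equation}\label{eq:expand}
a^{-1}\bar r=a^{-1}r,\qquad \bar r=\sum_{a\in\Sigma}a\,(a^{-1}r).
\end{equation}
Distinguishing which factor supplies the first letter gives the product rule
\begin{equation}\label{eq:product}
a^{-1}(r_1\cdots r_n)=\sum_{i=1}^n(r_1\cdots r_{i-1},\epsilon)\,(a^{-1}r_i)\,r_{i+1}\cdots r_n .
\end{equation}
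It also holds for matrices, with quotients and coefficients taken entrywise. Applying it to the powers of a square matrix $H$ and summing, we obtain
\begin{equation}\label{eq:star}
a^{-1}(H^*)=(H,\epsilon)^*\,(a^{-1}H)\,H^* ,
\end{equation}
where $(H,\epsilon)^*$ is a matrix over $S$.

\begin{lemma}\label{lem:quot}
Let $R$ be a finite set of proper parts of algebraic series. There are a finite set $X$ of variables, a family $u=(u_x)_{x\in X}$ of proper series, and polynomials $\hat r$ and $p_x$ such that
\begin{alignat*}{3}
r&=\hat r(u),&\qquad \supp(\hat r)&\subseteq\Sigma\cup\Sigma X&\qquad&(r\in R),\\
u_x&=p_x(u),&\qquad \supp(p_x)&\subseteq\Sigma\cup\Sigma X\cup\Sigma XX&\qquad&(x\in X).
\end{alignat*}
\end{lemma}

\begin{proof}
Take any algebraic system $v=q_v$ $(v\in V)$, with least solution $\sigma$, such that each $r\in R$ is the proper part of some $\sigma_v$. Let $N=\Sigma\cup V$. For a family $\tau=(\tau_v)_{v\in V}$ of series, define an $N\times N$ matrix $H(\tau)$ as follows. Its columns indexed by $\Sigma$ are zero, and
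\[
H(\tau)_{\xi,v}=\sum_{\alpha,\beta\in N^*}(q_v,\alpha\xi\beta)\,(\tau(\alpha),\epsilon)\,\tau(\beta)\qquad(\xi\in N,\ v\in V).
\]
Put $H=H(\sigma)$ and $K=H^*$. We first show that
\begin{equation}\label{eq:linear}
a^{-1}\sigma(\xi)=K_{a,\xi}\qquad(a\in\Sigma,\ \xi\in N).
\end{equation}
Fix $a$. Let $d(\tau)$ be the row vector $(a^{-1}\tau(\xi))_{\xi\in N}$, and let $e=d(0)$, which is the unit row vector at $a$. Apply \eqref{eq:product} to each monomial of each $q_v$. As $S$ is commutative, this gives
\[
d(q(\tau))=e+d(\tau)H(\tau).
\]
In particular, $d(\sigma)=e+d(\sigma)H$. The approximations $\sigma^{(n)}\le\sigma$ satisfy $H(\sigma^{(n)})\le H$, and so $d(\sigma^{(n+1)})\le e+d(\sigma^{(n)})H$. By induction on $n$,
\[
d(\sigma^{(n)})\le e+eH+\dots+eH^n\le d(\sigma).
\]
Taking suprema yields $d(\sigma)=eK$, which is \eqref{eq:linear}.

Now let $W$ be the finite set consisting of $\epsilon$ and all suffixes of words in the supports of the $q_v$. We take as the $u_x$ the proper parts of the finitely many series
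\[
\sigma(\beta)\,\kappa\qquad(\beta\in W,\ \kappa\text{ an entry of }K).
\]
Let $U$ be the set of linear combinations of $\epsilon$ and the $u_x$. It contains every $\sigma(\beta)\kappa$, and in particular every entry of $K$. Let $U^2$ be the set of linear combinations of $\epsilon$, the $u_x$ and the $u_xu_{x'}$. It contains every product of two elements of $U$. By \eqref{eq:expand}, the lemma follows once we know that
\[
a^{-1}r\in U\quad\text{and}\quad a^{-1}u_x\in U^2\qquad(a\in\Sigma,\ r\in R,\ x\in X).
\]
The first assertion is immediate from \eqref{eq:linear}. For the second, let $\beta\in W$ and let $\kappa$ be an entry of $K$. By \eqref{eq:product} and \eqref{eq:linear},
\[
\bigl(a^{-1}\sigma(\beta)\bigr)\kappa=\sum_{\beta=\alpha\xi\beta',\ \xi\in N}(\sigma(\alpha),\epsilon)\;K_{a,\xi}\cdot\bigl(\sigma(\beta')\kappa\bigr)\ \in\ U^2,
\]
since each $\beta'$ lies in $W$. The entries of $H$ are linear combinations of the $\sigma(\beta)$, $\beta\in W$. Hence the entries of $(a^{-1}H)K$ lie in $U^2$, and by \eqref{eq:star} so do those of $a^{-1}K$. Therefore
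\[
a^{-1}\bigl(\sigma(\beta)\kappa\bigr)=\bigl(a^{-1}\sigma(\beta)\bigr)\kappa+(\sigma(\beta),\epsilon)\,a^{-1}\kappa\ \in\ U^2.\qedhere
\]
\end{proof}

\begin{example}\label{ex:catalan}
Over $\mathbb N\cup\{\infty\}$, the equation $v=vv+a$ has the least solution $r=a+a^2+2a^3+5a^4+\cdots$, whose coefficients are the Catalan numbers. The nonzero entries of $H$ are $H_{a,v}=\epsilon$ and $H_{v,v}=r$. Thus $a^{-1}r=r^*$ and $a^{-1}(r^*)=r^*r^*$. Here the single series $u_x=\overline{r^*}$ suffices, with $\hat r=a+ax$ and $p_x=a+2ax+axx$.
\end{example}

\section{Greibach Normal Form for $\omega$-Algebraic Systems}\label{sec:gnf}

Let $(s,\upsilon)\in\alg\times\oalg$. Write $\upsilon=\sum_{j=1}^ls_jt_j^\omega$ as in Lemma~\ref{lem:shape}, put $s_0=\bar s$, and apply Lemma~\ref{lem:quot} to $R=\{s_0,\dots,s_l,t_1,\dots,t_l\}$. Take a set of new variables $Z=\{z_1,\dots,z_l,z_0,f\}$, and order $Y=Z\cup X$ so that $z_1,\dots,z_l$ come first. Both theorems will be read off the system
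\begin{equation}\label{eq:system}\tag{$\ast$}
\begin{aligned}
z_j&=\hat t_j\,z_j&&(1\le j\le l),\\
z_0&=(s,\epsilon)\epsilon+\hat s_0\,f+\hat s_1z_1+\dots+\hat s_lz_l,\\
f&=\epsilon,\\
x&=p_x&&(x\in X).
\end{aligned}
\end{equation}
We denote its right-hand sides by $p_y$ $(y\in Y)$. It is in Greibach normal form, because the $\hat s_j$ and $\hat t_j$ have support in $\Sigma\cup\Sigma X$.

\begin{theorem}[{\cite[Section 5]{DDK}}]\label{thm:gnf}
A pair $(s,\upsilon)$ belongs to $\alg\times\oalg$ if and only if it is a component of a canonical solution of an $\omega$-algebraic system in Greibach normal form.
\end{theorem}

\begin{proof}
For any system, $\sigma$ and $\varrho(\sigma)$ have algebraic entries, which gives the ``if'' part. For the converse, we show that $(s,\upsilon)$ is the $z_0$-component of the $l$th canonical solution of \eqref{eq:system}.

Over $\fin$, a solution of \eqref{eq:system} is given by
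\[
\tau_{z_1}=\dots=\tau_{z_l}=0,\qquad\tau_{z_0}=s,\qquad\tau_f=\epsilon,\qquad\tau_x=u_x .
\]
Equations in Greibach normal form determine the coefficients of each word from those of shorter words. So $\tau$ is the only solution, and hence the least one.

Write $\varrho(\tau)=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ with $A$ of size $l\times l$. Then $A$ is diagonal with entries $t_1,\dots,t_l$, so $A^\omega=(t_1^\omega,\dots,t_l^\omega)^{\mathsf T}$. Row $z_0$ of $C$ is $(s_1,\dots,s_l)$, and all other rows of $C$ vanish. As $z_0$ occurs on no right-hand side, column $z_0$ vanishes in both $B$ and $D$. Hence $BC=0$ and $DC=0$, so that $D^*C=C$ and $BD^*C=0$. By \eqref{eq:omega},
\[
(\varrho(\tau)^{\omega,l})_{z_0}=(CA^\omega)_{z_0}=\sum_{j=1}^ls_jt_j^\omega=\upsilon.\qedhere
\]
\end{proof}

\section{Simple $\omega$-Reset Pushdown Automata}\label{sec:pda}

A \emph{simple $\omega$-reset pushdown automaton} $\mathfrak A=(n,\Gamma,I,M,P,l)$ has states $1,\dots,n$, of which the first $l$ are \emph{repeated}, and a finite stack alphabet $\Gamma$. Each state $i$ has an initial weight $I_i$ and a final weight $P_i$, both scalar multiples of $\epsilon$. The matrix $M$ consists of $n\times n$ blocks $M_{\pi,\pi'}$ $(\pi,\pi'\in\Gamma^*)$ whose entries are linear combinations of letters of $\Sigma$. For $g\in\Gamma$ and $\pi\in\Gamma^*$, they satisfy
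\[
M_{\pi,\pi}=M_{\epsilon,\epsilon},\qquad M_{\pi,g\pi}=M_{\epsilon,g},\qquad M_{g\pi,\pi}=M_{g,\epsilon},
\]
and all other blocks are zero. These three kinds of blocks ignore the stack, push $g$ and pop $g$, respectively.

A \emph{move} from the configuration $(i,\pi)$ to the configuration $(i',\pi')$ has weight $(M_{\pi,\pi'})_{i,i'}$. A \emph{run} is a finite or infinite sequence of consecutive moves, and its weight is the product of their weights. We discard the moves of weight $0$, since every run containing one has weight $0$; for infinite runs this follows from \eqref{eq:head}. The \emph{behavior} of $\mathfrak A$ is the pair
\[
\|\mathfrak A\|=\bigl(I(M^*)_{\epsilon,\epsilon}P,\ I(M^{\omega,l})_\epsilon\bigr).
\]
Here, as in \cite[Section~7]{DDK}, $((M^*)_{\epsilon,\epsilon})_{i,i'}$ is the sum of the weights of the finite runs from $(i,\epsilon)$ to $(i',\epsilon)$. Likewise, $((M^{\omega,l})_\epsilon)_i$ is the sum of the weights of the infinite runs from $(i,\epsilon)$ that are in a repeated state infinitely often.

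We can now prove the main theorem.

\begin{theorem}[{\cite[Section 7]{DDK}}]\label{thm:main}
Let $S$ be a commutative continuous star-omega semiring. Every pair $(s,\upsilon)\in\alg\times\oalg$ is the behavior of a simple $\omega$-reset pushdown automaton.
\end{theorem}

\begin{proof}
Form the system \eqref{eq:system} for $(s,\upsilon)$. For $y\in Y$ and $\delta\in Y^*$, put $[y,\delta]=\sum_{a\in\Sigma}(p_y,a\delta)\,a$. This is zero if $|\delta|>2$.

\emph{The automaton.} We use $Y$ as the set of states and as the stack alphabet, with repeated states $z_1,\dots,z_l$. The only nonzero initial weight is $I_{z_0}=\epsilon$. The final weights are $P_{z_0}=(s,\epsilon)\epsilon$, $P_f=\epsilon$, and $0$ otherwise. For $y,y',y''\in Y$, let
\[
(M_{\epsilon,\epsilon})_{y,y'}=[y,y'],\qquad (M_{\epsilon,y''})_{y,y'}=[y,y'y''],\qquad (M_{y',\epsilon})_{y,y'}=[y,\epsilon],
\]
and let the other entries of $M_{y',\epsilon}$ be zero. This defines a simple $\omega$-reset pushdown automaton.

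Write a configuration $(y,\pi)$ as the nonempty word $y\pi$. The moves are then exactly the leftmost derivation steps
\[
y\pi\longrightarrow\delta\pi\quad\text{of weight }[y,\delta]\ne0\qquad(\delta\pi\neq\epsilon).
\]
By \eqref{eq:system}, a variable of $X$ is replaced by a word in $X^*$, and a variable of $Z$ by a word in $X^*Z$. Thus every configuration reachable from $z_0$ lies in $X^*Z$. In particular, the stack is empty whenever the state is in $Z$.

\emph{Excursions.} Fix $z\in Z$. For $\gamma\in X^*$, a run from $\gamma z$ can first meet the set $Z$ only in the configuration $z$. Let $F(\gamma)$ be the total weight of the finite runs from $\gamma z$ that end at their first visit to $Z$. Splitting off the first move gives
\[
F(\epsilon)=\epsilon,\qquad F(x\gamma)=\sum_{\delta\in X^*}[x,\delta]\,F(\delta\gamma)\qquad(x\in X,\ \gamma\in X^*).
\]
The series $u(\gamma)$ satisfy the same equations, because $u_x=p_x(u)$. Each $[x,\delta]$ has support in $\Sigma$, so induction on $|w|$, for all $\gamma$ at once, gives $(F(\gamma),w)=(u(\gamma),w)$. Hence $F(\gamma)=u(\gamma)$.

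Call a nonempty finite run an \emph{excursion} if its first and last configurations lie in $Z$ and no other does. Splitting off the first move again, we see that the excursions from $z$ to $z'$ have total weight $\sum_{\gamma\in X^*}[z,\gamma z']\,u(\gamma)$. By \eqref{eq:system}, this weight is
\[
s_0\ \text{ from $z_0$ to $f$},\qquad s_j\ \text{ from $z_0$ to $z_j$},\qquad t_j\ \text{ from $z_j$ to $z_j$}\qquad(1\le j\le l),
\]
and there are no excursions between other pairs.

\emph{The behavior.} A finite run from $z_0$ to $z_0$ or $f$ is either empty or a single excursion to $f$. So the first component of the behavior is $(s,\epsilon)\epsilon+s_0=s$.

Now consider an infinite run from $z_0$ that is in a repeated state infinitely often, and cut it at all its visits to $Z$. For a unique $j\in\{1,\dots,l\}$, we obtain an excursion from $z_0$ to $z_j$ followed by infinitely many excursions from $z_j$ to $z_j$. Conversely, each such sequence of excursions comes from exactly one such run. By \eqref{eq:group}, the weight of the run is the product of the weights of its excursions. By \eqref{eq:head} and \eqref{eq:dist}, the runs belonging to $j$ have total weight $s_jt_j^\omega$. So the second component of the behavior is $\sum_{j=1}^ls_jt_j^\omega=\upsilon$.
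\end{proof}

\begin{example}
Let $r$ be as in Example~\ref{ex:catalan}. For the pair $(r,\,rb^\omega)$, we can take \eqref{eq:system} to be
\[
z_1=bz_1,\qquad z_0=(a+ax)f+(a+ax)z_1,\qquad f=\epsilon,\qquad x=a+2ax+axx .
\]
The two runs from $z_0$ on $a^4b^\omega$ begin with
\[
z_0\to xz_1\to xz_1\to xz_1\to z_1\qquad\text{and}\qquad z_0\to xz_1\to xxz_1\to xz_1\to z_1,
\]
and then stay in $z_1$. Their coefficients $4$ and $1$ add up to $(r,a^4)=5$.
\end{example}

\section{Discussion}

The linear form of the polynomials $\hat r$ is what shortens the passage to infinite words. Each factor $t_j$ of $t_j^\omega$ corresponds to exactly one use of the equation for $z_j$. The repeated variables thus form a diagonal block in Theorem~\ref{thm:gnf}, and they mark the places where runs are cut in Theorem~\ref{thm:main}. The two theorems share the system \eqref{eq:system}, but neither proof uses the other theorem.

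The normal form for mixed systems in \cite{DDKconf,DDK} follows as well, since the entries of the matrix $\varrho$ of \eqref{eq:system} have support in $\Sigma\cup\Sigma Y$. For the semirings considered here, the two theorems on finite words from which \cite{DDK} starts are the case $\upsilon=0$.

Commutativity of $S$ was used only to move scalars within finite products. Infinite products were regrouped and expanded but never permuted, so no law for them beyond \eqref{eq:group}--\eqref{eq:dist} is required.

\end{document}
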